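\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\I{{\mathcal{I}}}
\def\A{{\mathcal{A}}}
\def\Sch{{\mathcal{S}}}
\def\Fin{{\mathrm{Fin}}}
\def\Exh{{\mathrm{Exh}}}
\def\ran{\operatorname{ran}}

\begin{document}

\title{On the basis problem for turbulent equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15; Secondary 46B15, 46B45}


\begin{abstract}
We show that the equivalence relations induced by ideals on $\N$ do not form a basis for turbulence. We construct a Banach sequence space $L$ such that $\R^\N/L$ is a turbulent $F_\sigma$ orbit equivalence relation and the following are equivalent for every proper ideal $\I$ containing the finite sets:
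\begin{enumerate}
\item[(1)] $E_\I$ is Borel reducible to $\R^\N/L$;
\item[(2)] $\I$ is generated by the finite sets and one further set;
\item[(3)] $E_\I$ is Borel bireducible with $E_0$.
\end{enumerate}

Moreover, no turbulent orbit equivalence relation below $\R^\N/L$ is Borel reducible to the relation of an analytic P-ideal, to a $c_0$-equality, or to a relation generated by an unconditional basis.
\end{abstract}
\maketitle

\section{Introduction}

Hjorth's notion of turbulence \cite{hjorthbook} explains why relations such as $\R^\N/\ell_1$ and $\R^\N/c_0$ cannot be classified by countable structures. For Borel orbit equivalence relations it is the only obstruction \cite{hjorth}. A class $\mathcal B$ of turbulent orbit equivalence relations is a {\it basis for turbulence} if every turbulent orbit equivalence relation lies above a member of $\mathcal B$ in the order of Borel reducibility. The basis problem asks for a basis made of simple, explicit relations.

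The first candidates came from ideals. For an ideal $\I$ on $\N$, let
$$(a,b)\in E_\I\iff a\triangle b\in\I.$$
The relations $\R^\N/\ell_1$ and $\R^\N/c_0$ are bireducible with those of the summable ideal and the density zero ideal. Farah \cite{farah0} and Veli\v ckovi\'c \cite{velickovic} used Tsirelson's space to find turbulent ideals lying above neither of them. Farah then proved that there is no finite basis \cite{farah1}, answering a question of Hjorth and Kechris. He also found a turbulent $c_0$-equality with no minimal turbulent relation below it \cite{farah2}.

So a basis has to be large. These results do not exclude the obvious large bases, because the examples are themselves given by ideals, by unconditional bases, or by $c_0$-equalities. Note also that every Borel equivalence relation lies {\it below} that of a Borel ideal, by a theorem of Rosendal \cite{rosendal}. The following form of the basis problem thus remains, and to our knowledge it has not been answered:
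\begin{quote}
Does every turbulent orbit equivalence relation lie above a turbulent relation of the form $E_\I$?
\end{quote}

Our main theorem gives a negative answer.

\begin{theorem}\label{main}
There is a Banach space $L\subseteq\R^\N$, in which the unit vectors form a boundedly complete basis, such that $\R^\N/L$ is a turbulent $F_\sigma$ orbit equivalence relation and, for every proper ideal $\I\supseteq\Fin$, the following are equivalent:
\begin{enumerate}
\item[(1)] $E_\I\le_B\R^\N/L$;
\item[(2)] $\I=\{a\subseteq\N:a\setminus U\mbox{ is finite}\}$ for some $U\subseteq\N$;
\item[(3)] $E_\I\sim_BE_0$.
\end{enumerate}
\end{theorem}

In particular, a Borel equivalence relation can fail to be essentially countable without lying above any $E_\I$ more complicated than $E_0$.

Enlarging the class of ideals by the other standard examples does not help. In Definition \ref{cauchy} we introduce {\it unconditional Cauchy equivalence relations}. They include $E_\I$ for every analytic P-ideal $\I$, all $c_0$-equalities, their $\ell_p$ analogues, and all relations generated by unconditional bases.

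\begin{theorem}\label{orthogonal}
For the same space $L$, no turbulent orbit equivalence relation is Borel reducible both to $\R^\N/L$ and to an unconditional Cauchy equivalence relation.
\end{theorem}

\begin{corollary}
Every basis for turbulence has a member which is not Borel bireducible with any $E_\I$ and is not Borel reducible to any unconditional Cauchy equivalence relation.
\end{corollary}

The method comes from Ding's study of the relations $\R^\N/L$ generated by Schauder bases \cite{ding}. Extending a lemma of Dougherty and Hjorth \cite{DH}, Ding replaced Borel reductions by additive ones, and observed that an additive reduction respects changes of sign. He concluded that a basis all of whose subsequences are conditional generates a relation which cannot be reduced to an unconditional one \cite[Theorem 4.4]{ding}. We use the same idea with the conditional relation as the {\it target}.

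In this direction there is a difficulty. An additive reduction is not linear, and its range need not contain a subspace. It only provides far away vectors of approximately any prescribed small norm, and their directions may change with the norm. So it does not seem enough to know that $L$ has no unconditional basic sequence. We need to find a conditionally convergent series without ever multiplying a vector by a scalar other than $\pm1$ (Theorem \ref{selection}). We do this in a variant of the asymptotic $\ell_1$ space of Argyros and Deliyanni \cite{AD}, which builds on \cite{MR}, \cite{schlumprecht} and \cite{GM}. All the estimates needed are proved below.

Section 2 fixes notation and introduces Cauchy equivalence relations. In section 3 we prove the additive lemma in the form we need. In section 4 we extract a combinatorial configuration from an arbitrary turbulent action. Section 5 constructs $L$. Theorems \ref{main} and \ref{orthogonal} are proved in section 6, and section 7 lists some questions.

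\section{Preliminaries}

We write $\N=\{1,2,\dots\}$. For equivalence relations $E,F$ on Polish spaces, $E\le_BF$ means that there is a Borel map $\theta$ with $(x,y)\in E\iff(\theta(x),\theta(y))\in F$, and $E\sim_BF$ means that $E\le_BF\le_BE$. The relations $E_0$ and $E_1$ are eventual equality on $\{0,1\}^\N$ and on $\R^\N$. For a linear subspace $L\subseteq\R^\N$, the relation $\R^\N/L$ holds between $a$ and $b$ when $a-b\in L$. See \cite{gao} for background.

Let a Polish group $G$ act continuously on a Polish space $Y$. Let $U\subseteq Y$ be open, $y\in U$, and let $V$ be a symmetric open neighborhood of the identity. The {\it local orbit} $O(y,U,V)$ consists of the endpoints of finite sequences in $U$ which start at $y$ and in which each step is made by an element of $V$. The action and its orbit equivalence relation are {\it turbulent} if every orbit is dense and meager and every local orbit is somewhere dense.

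\begin{example}\label{translation}
Let $L\subseteq c_0$ be a Banach space in which the unit vectors $e_n$ form a basis. Then the translation action of $L$ on $\R^\N$ is turbulent. Indeed, $L$ contains the space $c_{00}$ of finitely supported vectors and is contained in the meager set $\ell_\infty$. If $U\ni y$ is open and convex, subdividing segments shows that $O(y,U,V)\supseteq U\cap(y+c_{00})$, which is dense in $U$.
\end{example}

A {\it lower semicontinuous submeasure} is a monotone subadditive function $\varphi:P(\N)\to[0,\infty]$ with $\varphi(\emptyset)=0$ which is finite on finite sets and satisfies $\varphi(a)=\sup_l\varphi(a\cap[1,l])$. Put
$$\Exh(\varphi)=\{a\subseteq\N:\lim_{l\to\infty}\varphi(a\setminus[1,l])=0\}.$$
Apart from standard facts on Baire category \cite{kechris}, we use only the following two results.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item[(a)] {\rm(Solecki \cite{solecki})} Let $\I\supseteq\Fin$ be an analytic ideal. Then either $E_1\le_BE_\I$, or $\I=\Exh(\varphi)$ for a lower semicontinuous submeasure $\varphi$. The second alternative holds iff $\I$ is a P-ideal.
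\item[(b)] {\rm(Kechris--Louveau \cite{KL})} $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{enumerate}
\end{theorem}

\begin{definition}\label{cauchy}
Let $Y=\prod_nY_n$ be a product of Polish spaces. Suppose that for each finite interval $J\subseteq\N$ we have a continuous pseudometric $d_J$ on $Y$, depending only on the coordinates in $J$, such that
\begin{enumerate}
\item[(i)] $d_J\le d_{J'}$ whenever $J\subseteq J'$;
\item[(ii)] $d_{J\cup J'}\le d_J+d_{J'}$ whenever $J\cup J'$ is an interval.
\end{enumerate}
Put $d_{\ge l}=\sup\{d_J:\min J\ge l\}$. The {\it Cauchy equivalence relation} $E_d$ is given by
$$(x,y)\in E_d\iff\lim_{l\to\infty}d_{\ge l}(x,y)=0.$$
It is {\it unconditional} if $d_J(x,y)=d_J(x',y')$ for all $J$ whenever $\{x(n),y(n)\}=\{x'(n),y'(n)\}$ for all $n$.
\end{definition}

\begin{example}\label{examples}
(a) Taking $Y_n=\{0,1\}$ and $d_J(a,b)=\varphi((a\triangle b)\cap J)$, we see that $E_{\Exh(\varphi)}$ is an unconditional Cauchy equivalence relation.

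(b) Let $(Y_n,\rho_n)$ be Polish metric spaces and $(z_n)$ a $1$-unconditional basis. Then
$$d_J(x,y)=\Big\|\sum_{n\in J}\rho_n(x(n),y(n))z_n\Big\|$$
defines an unconditional Cauchy equivalence relation. Finite spaces $Y_n$ and the basis of $c_0$ give the $c_0$-equalities of \cite{farah2}. Taking $Y_n=\R$ gives, after renorming, the relation generated by an arbitrary unconditional basis.
\end{example}

For finite sets, $A<B$ means $\max A<\min B$. The {\it Schreier families} \cite{AA} are defined as follows. The family $\Sch_0$ consists of the subsets of $\N$ with at most one element. The family $\Sch_{p+1}$ consists of $\emptyset$ and the unions $A_1\cup\dots\cup A_s$ of members $A_1<\dots<A_s$ of $\Sch_p$ with $s\le\min A_1$. By induction, $\Sch_p\subseteq\Sch_{p+1}$, and:
\begin{enumerate}
\item[(S1)] $\Sch_p$ is closed under subsets, and if $\{a_1<\dots<a_s\}\in\Sch_p$, $b_1<\dots<b_s$ and $a_r\le b_r$ for all $r$, then $\{b_1,\dots,b_s\}\in\Sch_p$;
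\item[(S2)] if $A_1<\dots<A_s$ are in $\Sch_q$ and $\{\min A_r:r\le s\}\in\Sch_p$, then $\bigcup_rA_r\in\Sch_{p+q}$.
\end{enumerate}

For nonzero $x\in c_{00}$, let $\min x$ and $\max x$ be the least and greatest points of its support, and let $\ran x=[\min x,\max x]$. We write $x<y$ if $\max x<\min y$, and $x>N$ if $\min x>N$. For an interval $J$, the vector $Jx$ agrees with $x$ on $J$ and vanishes elsewhere. A sequence $x_1<\dots<x_s$ is {\it $p$-admissible} if $\{\min x_r:r\le s\}\in\Sch_p$. Zero terms are always discarded from such sequences. By (S1), subsequences and restrictions to an interval of $p$-admissible sequences are $p$-admissible.

\section{A lemma on additive maps}

The next lemma is \cite[Lemma 4.2]{ding}, which goes back to \cite{DH}, with Schauder decompositions replaced by Cauchy equivalence relations. The argument is theirs. We give it in full because we need it for submeasures as well as for norms.

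\begin{lemma}\label{additive}
Let $E_d$ be a Cauchy equivalence relation on $Y=\prod_nY_n$, let $K_n$ be nonempty finite sets, and let $\theta:\prod_nK_n\to Y$ be Borel. Suppose that $(\theta(\alpha),\theta(\beta))\in E_d$ whenever $\alpha$ and $\beta$ differ in finitely many coordinates. Then there are $k_1<k_2<\cdots$, $1=l_1<l_2<\cdots$, a point $\mu\in\prod_nK_n$ and maps $H_t:K_{k_t}\to\prod_{l_t\le n<l_{t+1}}Y_n$ such that, for every $\alpha$ agreeing with $\mu$ outside $\{k_t:t\in\N\}$, the point $\theta(\alpha)$ is $E_d$-equivalent to
$$\psi(\alpha)=H_1(\alpha(k_1))^\smallfrown H_2(\alpha(k_2))^\smallfrown\cdots.$$
\end{lemma}

\begin{proof}
Fix a dense $G_\delta$ set $C=\bigcap_tO_t$, with each $O_t$ open, such that $\theta\upharpoonright C$ is continuous. There are only countably many finite changes, so we may take $C$ invariant under them. Put $k_1=l_1=1$.

Suppose $k_t$ and $l_t$ are defined. Let $P=\prod_{n\le k_t}K_n$, and let $C'$ be the set of $\gamma\in\prod_{n>k_t}K_n$ with $s^\smallfrown\gamma\in C$ for all $s\in P$. It is a dense $G_\delta$. For $l>l_t$, the sets
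$$\{\gamma\in C':\forall s,s'\in P\;\;d_{\ge l}(\theta(s^\smallfrown\gamma),\theta(s'^\smallfrown\gamma))\le2^{-t}\}$$
are relatively closed in $C'$, and they cover $C'$. So there are $l_{t+1}>l_t$ and a finite string $w$ such that the set with $l=l_{t+1}$ contains all $\gamma\in C'$ extending $w$. Lengthen $w$ along one such $\gamma$ until, for every $s\in P$, the cylinder of $s^\smallfrown w$ is contained in $O_t$ and the $\theta$-image of its intersection with $C$ has $d_{[1,l_{t+1})}$-diameter at most $2^{-t}$. Let $k_{t+1}$ be the first coordinate after $w$. Let $\mu$ agree with $w$ between $k_t$ and $k_{t+1}$, and choose $\mu(k_t)$ arbitrarily.

Let $\alpha,\beta$ agree with $\mu$ outside $\{k_t:t\in\N\}$. Then $\alpha,\beta\in C$, and
\begin{enumerate}
\item[(a)] if they agree after $k_t$, then $d_{\ge l_{t+1}}(\theta(\alpha),\theta(\beta))\le2^{-t}$;
\item[(b)] if they agree on $[1,k_t]$, then $d_{[1,l_{t+1})}(\theta(\alpha),\theta(\beta))\le2^{-t}$.
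\end{enumerate}
Let $\mu_{t,a}$ be $\mu$ with its $k_t$-th coordinate changed to $a$, and put $H_t(a)=\theta(\mu_{t,a})\upharpoonright[l_t,l_{t+1})$. Given $\alpha$ and $t>1$, let $\beta$ agree with $\alpha$ on $[1,k_t]$ and with $\mu$ afterwards. Apply (b) to $\alpha$ and $\beta$, and (a), for $t-1$, to $\beta$ and $\mu_{t,\alpha(k_t)}$. We get
$$d_{[l_t,l_{t+1})}(\theta(\alpha),\psi(\alpha))\le3\cdot2^{-t}.$$
Summing, $d_{\ge l_t}(\theta(\alpha),\psi(\alpha))\le6\cdot2^{-t}$ for all $t>1$.
\end{proof}

\section{Chain systems}

\begin{definition}
Let $F$ be an equivalence relation on a Polish space $Y$. A {\it chain system} for $F$ is a Borel map $\phi:\prod_n\{0,\dots,r_n\}\to Y$, where all $r_n\ge1$, such that
\begin{enumerate}
\item[(C1)] if $|\alpha(n)-\beta(n)|\le1$ for all $n$, then $(\phi(\alpha),\phi(\beta))\in F$;
\item[(C2)] if $\alpha(n)=0$ and $\beta(n)=r_n$ for infinitely many $n$, then $(\phi(\alpha),\phi(\beta))\notin F$.
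\end{enumerate}
\end{definition}

By (C1) and transitivity, a finite change of $\alpha$ does not change the class of $\phi(\alpha)$. If we freeze some coordinates and leave infinitely many free, we obtain a chain system again.

The next proof follows the usual construction of a copy of $E_0$ (see \cite{gao}), with paths in local orbits in place of pairs of points.

\begin{lemma}\label{chains}
Every turbulent orbit equivalence relation has a chain system.
\end{lemma}

\begin{proof}
Let $F$ be induced by a turbulent action of $G$ on $Y$. Fix complete compatible metrics on $Y$ and on $G$, and call the latter $\rho$. Since $F$ is analytic with meager sections, it is meager by the Kuratowski--Ulam theorem. Fix closed nowhere dense sets $R_1\subseteq R_2\subseteq\cdots$ in $Y^2$ which cover $F$.

We construct nonempty open sets $U_0=Y,U_1,U_2,\dots$ and elements $g_{n,a}\in G$ for $0\le a\le r_n$. For $s\in\prod_{i\le n}\{0,\dots,r_i\}$ write $g_s=g_{1,s(1)}\cdots g_{n,s(n)}$. We require, for all $s,s'$ of length $n-1$ and all $a,b\le r_n$:
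\begin{enumerate}
\item[(i)] $g_{n,a}\overline{U_n}\subseteq U_{n-1}$, and $g_sg_{n,a}U_n$ has diameter at most $2^{-n}$;
\item[(ii)] $g_sg_{n,0}U_n\times g_{s'}g_{n,r_n}U_n$ is disjoint from $R_n$;
\item[(iii)] $\rho(g_{s'}g_{n,b}g_{n,a}^{-1}g_s^{-1},\,g_{s'}g_s^{-1})\le2^{-n}$ if $|a-b|\le1$.
\end{enumerate}
At stage $n$, choose a symmetric open neighborhood $V$ of the identity such that $\rho(g_{s'}hg_s^{-1},g_{s'}g_s^{-1})\le2^{-n}$ for all $h\in V$ and all $s,s'$. Take any $y\in U_{n-1}$. The set of pairs $(z,z')$ with $(g_sz,g_{s'}z')\in R_n$ for some $s,s'$ is closed and nowhere dense. Since $O(y,U_{n-1},V)$ is somewhere dense, it contains points $z,z'$ for which $(z,z')$ is outside this set. Join them, through $y$, by a sequence $z=z_0,\dots,z_{r_n}=z'$ in $U_{n-1}$ with $r_n\ge1$, $z_{a+1}=h_az_a$ and $h_a\in V$. Put $g_{n,a}=h_{a-1}\cdots h_0$, with $g_{n,0}$ the identity. Then (iii) holds, and (i) and (ii) hold for a small enough neighborhood $U_n$ of $z$.

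Let $\phi(\alpha)$ be the unique point of $\bigcap_ng_{\alpha\upharpoonright n}U_n$. By (i), $\phi$ is well defined and continuous, and (ii) gives (C2). Suppose $|\alpha(n)-\beta(n)|\le1$ for all $n$. By (iii), the elements $g_{\beta\upharpoonright n}g_{\alpha\upharpoonright n}^{-1}$ converge to some $g\in G$. Pick $y_n\in U_n$. Then $g_{\alpha\upharpoonright n}y_n\to\phi(\alpha)$ and $g_{\beta\upharpoonright n}y_n\to\phi(\beta)$, so $g\phi(\alpha)=\phi(\beta)$. This is (C1).
\end{proof}

\section{A conditional sequence space}

The norm below is of the kind introduced in \cite{AD}, with the coding device of Maurey and Rosenthal \cite{MR}. Specialists will recognize the special convex combinations, rapidly increasing sequences, exact pairs and dependent sequences of \cite{AD} and \cite{GM}. The new point is that the size of each vector is announced before the vector is chosen, and no vector is rescaled afterwards.

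\subsection{The norm}

For $j\ge0$ put $m_j=2^{2^j}$, so that $m_0=2$ and $m_{j+1}=m_j^2$. Put
$$p_0=1,\qquad p_j=(2^{j+1}+1)p_{j-1}+1\quad(j\ge1).$$
Consider the countably many finite sequences $((f_1,i_1),\dots,(f_s,i_s))$, $s\ge0$, where $i_r\in\N$ and $f_r\in c_{00}$ has rational coordinates. Assign to them pairwise disjoint infinite sets $\Lambda((f_r,i_r)_{r\le s})$ of positive even numbers.

We regard elements of $c_{00}$ also as functionals, writing $e_n^*$ for $e_n$ in this role. Let $W_j$ $(j\ge0)$ be the smallest sets containing $0$ which, with $W=\{\pm e_n^*:n\in\N\}\cup\bigcup_jW_j$, satisfy the following.
\begin{enumerate}
\item[(W1)] If $j$ is even and $(f_r)_{r\le s}$ is a $p_j$-admissible sequence in $W$, then $m_j^{-1}\sum_rf_r\in W_j$.
\item[(W2)] Let $j$ be odd, let $(f_r)_{r\le s}$ be $p_j$-admissible, and let $j<i_1<\dots<i_s$. Suppose $f_r\in W_{i_r}$ and $i_r\in\Lambda((f_l,i_l)_{l<r})$ for each $r$. Then $\pm m_j^{-1}J\sum_rf_r\in W_j$ for every interval $J$.
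\end{enumerate}
By induction on the construction, each $W_j$ is symmetric and closed under restriction to intervals. Its members have rational coordinates of modulus at most $m_j^{-1}$. Each of them has the form $m_j^{-1}\sum_rg_r$ for a $p_j$-admissible sequence $(g_r)$ in $W$.

For $x\in c_{00}$ let $\|x\|=\sup_{f\in W}f(x)$. Then $\|x\|_{\ell_\infty}\le\|x\|\le\|x\|_{\ell_1}$, and $\|Jx\|\le\|x\|$ for every interval $J$. Let $L$ be the completion of $c_{00}$ in this norm. The unit vectors form a basis of $L$, and we identify $L$ with the subspace
$$\{a\in\R^\N:\lim_{l\to\infty}\sup\{\|Ja\|:J\mbox{ a finite interval},\ \min J\ge l\}=0\}$$
of $c_0$. Thus $\R^\N/L$ is the Cauchy equivalence relation given by $d_J(a,b)=\|J(a-b)\|$.

For $p\ge0$ and $V\subseteq W$ define
$$|x|_{p,V}=\sup\Big\{\sum_r|g_r(x)|:(g_r)\mbox{ is a $p$-admissible sequence in }V\Big\},$$
and write $|x|_p=|x|_{p,W}$. The norms $|\cdot|_p$ increase with $p$, and $|x|_0=\|x\|$. By (W1),
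\begin{equation}\label{even}
|x|_{p_j}\le m_j\|x\|\qquad(j\mbox{ even}).
\end{equation}
So we can fix constants $M_p$ with $|x|_p\le M_p\|x\|$ for all $x$. For every $j$,
\begin{equation}\label{weight}
|f(x)|\le m_j^{-1}\min\{|x|_{p_j},\|x\|_{\ell_1}\}\qquad(f\in W_j).
\end{equation}
If $(x_k)$ is $p$-admissible, we may restrict the functionals used for $x_k$ to $\ran x_k$, and then (S1) and (S2) give
\begin{equation}\label{super}
\Big|\sum_kx_k\Big|_{p+q}\ge\sum_k|x_k|_q.
\end{equation}
Together with (\ref{even}) for $j=0$, this shows that
\begin{equation}\label{ellone}
\Big\|\sum_{k\le s}x_k\Big\|\ge\frac12\sum_{k\le s}\|x_k\|\qquad\mbox{if }x_1<\dots<x_s\mbox{ and }s\le\min x_1.
\end{equation}

\begin{lemma}\label{complete}
The unit vector basis of $L$ is boundedly complete, and $\R^\N/L$ is a turbulent $F_\sigma$ orbit equivalence relation.
\end{lemma}

\begin{proof}
If $a\notin L$, there are $\varepsilon>0$ and adjacent finite intervals $J_1<J_2<\cdots$ with $\|J_ka\|\ge\varepsilon$. By (\ref{ellone}), $\sup_J\|Ja\|=\infty$. So $L=\{a:\sup_J\|Ja\|<\infty\}$. Hence the basis is boundedly complete and $L$ is $F_\sigma$. Turbulence is Example \ref{translation}.
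\end{proof}

\subsection{Upper estimates}

Put $V_j=\{\pm e_n^*:n\in\N\}\cup\bigcup_{i>j}W_i$.

\begin{lemma}\label{unfold}
Let $j\ge1$ and $p=p_j-1$. For every $x\in c_{00}$,
$$|x|_{p_{j-1}}\le|x|_{p,W_j}+|x|_{p,V_j}+m_j^{-2}|x|_p.$$
\end{lemma}

\begin{proof}
Let $(f_r)$ be a $p_{j-1}$-admissible sequence in $W$. A term outside $W_j\cup V_j$ belongs to some $W_i$ with $i<j$, so it is $m_i^{-1}$ times the sum of a $p_{j-1}$-admissible sequence in $W$. Replace each such term by that sequence, and perform this operation $2^{j+1}$ times in all. By (S2), the resulting sequence $(g_t)$ is $p$-admissible, and
$$\sum_r|f_r(x)|\le\sum_t\lambda_t|g_t(x)|,$$
where $\lambda_t\le1$ is the product of the factors $m_i^{-1}$ met on the way to $g_t$. If $g_t\notin W_j\cup V_j$, a factor was met in every round, so $\lambda_t\le2^{-2^{j+1}}=m_j^{-2}$. Splitting $(g_t)$ into three subsequences gives the inequality.
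\end{proof}

\begin{definition}
A {\it weighted sequence} is a finite sequence $(x_k,c_k)_{k\le s}$ with $x_1<\dots<x_s$ nonzero and $\|x_k\|\le c_k$. Its {\it total weight} is $\sum_kc_k$. It is {\it $(p,\varepsilon)$-thin} if
$$\{\max x_k:k\in D\}\in\Sch_p\;\Longrightarrow\;\sum_{k\in D}c_k\le\varepsilon.$$
\end{definition}

\begin{lemma}\label{thin}
Let $(x_k,c_k)$ be $(p,\varepsilon)$-thin of total weight $c$, and let $x=\sum_kx_k$. Let $V\subseteq W$ and $\lambda,K\ge0$. Suppose that
$$\Big|g\Big(\sum_{k\in D}x_k\Big)\Big|\le\lambda\sum_{k\in D}c_k+K\max_{k\in D}c_k$$
for all $g\in V$ and all nonempty intervals $D$ of indices. Then
$$|x|_{p,V}\le\lambda c+(K+M_p)\varepsilon.$$
In particular, $|x|_p\le c+M_p\varepsilon$ for every such sequence.
\end{lemma}

\begin{proof}
Let $(g_r)$ be a $p$-admissible sequence in $V$. Let $C$ be the set of $k$ such that $\ran x_k$ contains $\min g_r$ for some $r$. By (S1), $\{\max x_k:k\in C\}\in\Sch_p$. Hence
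$$\sum_r\sum_{k\in C}|g_r(x_k)|\le\sum_{k\in C}|x_k|_p\le M_p\varepsilon.$$
Let $D_r$ be the set of $k$ with $\min g_r<\min x_k$ and $\max x_k<\min g_{r+1}$, omitting the second condition for the last $r$. The $D_r$ are disjoint intervals which miss $C$, and $g_r(x_k)=0$ for $k\notin C\cup D_r$. In each nonempty $D_r$ choose $k_r$ of greatest weight. By (S1), the numbers $\max x_{k_r}$ form a set in $\Sch_p$, so $\sum_rc_{k_r}\le\varepsilon$. Therefore
$$\sum_r\Big|g_r\Big(\sum_{k\in D_r}x_k\Big)\Big|\le\lambda c+K\varepsilon.$$
Add the two estimates. For the last assertion take $V=W$, $\lambda=1$ and $K=0$.
\end{proof}

\begin{definition}
Let $j\ge1$. A weighted sequence $(x_k,c_k)_{k\le s}$ of total weight $c$ is a {\it $j$-sequence} if there are $j<i_1<\dots<i_s$ such that
\begin{enumerate}
\item[(R1)] $|x_k|_{p_{i_k-1}}\le c_k$ for all $k$;
\item[(R2)] $\|x_k\|_{\ell_1}\le c_km_{i_{k+1}}/m_j^2$ for $k<s$;
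\item[(R3)] $(x_k)$ is $p_j$-admissible and, with $p=p_j-1$, the sequence is $(p,\varepsilon)$-thin for $\varepsilon=c\,m_j^{-2}/(11+M_p)$.
\end{enumerate}
\end{definition}

Changing the signs of some $x_k$ turns a $j$-sequence into a $j$-sequence.

\begin{lemma}\label{rapid}
Let $(x_k,c_k)$ be a $j$-sequence of total weight $c$. Put $x=\sum_kx_k$ and $p=p_j-1$. Then
\begin{enumerate}
\item[(a)] $|x|_{p,V_j}\le2c/m_j^2$;
\item[(b)] $|x|_{p,W_j}\le c/m_j+c/m_j^2$;
\item[(c)] $|x|_{p_{j-1}}\le|x|_{p,W_j}+4c/m_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in W_i$ with $i\ge j$. If $i<i_k$, then $|g(x_k)|\le c_k/m_i$ by (\ref{weight}) and (R1). If $k<s$ and $i\ge i_{k+1}$, then $|g(x_k)|\le c_k/m_j^2$ by (\ref{weight}) and (R2). At most one $k$ falls under neither case, and for it $|g(x_k)|\le c_k$. A functional $\pm e_n^*$ vanishes on all but at most one $x_k$.

So Lemma \ref{thin} applies with $K=1$, taking $\lambda=m_j^{-2}$ for $V_j$ and $\lambda=m_j^{-1}$ for $W_j$. With (R3) this gives (a) and (b). The same lemma gives $|x|_p\le2c$, and (c) follows from (a) and Lemma \ref{unfold}.
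\end{proof}

The next lemma produces thin sequences when each weight has to be named in advance.

\begin{lemma}\label{game}
Let $p\ge0$, $c,\varepsilon>0$ and $N\in\N$. Consider the game in whose $k$-th round we name $c_k\in(0,\varepsilon]$ and $N_k\in\N$, and are then handed a nonzero $x_k\in c_{00}$ with $x_k>N_k$ and $\|x_k\|\le c_k$. We can play so that, after finitely many rounds, $(x_k,c_k)$ is a $(p,\varepsilon)$-thin weighted sequence of total weight $c$, the sequence $(x_k)$ is $(p+1)$-admissible, and $x_1>N$.
\end{lemma}

\begin{proof}
Fix $s$ with $c/s\le\varepsilon/2$. We take $N_1\ge\max\{N,s\}$ and always $N_{k+1}\ge\max x_k$. If $p=0$, we name the weight $c/s$ in $s$ rounds.

If $p>0$, we use the strategy for $p-1$ in $s$ successive runs. The $t$-th run is made $p$-admissible, of total weight $c/s$, and $(p-1,\varepsilon/(2sQ_t))$-thin. Here $Q_1=1$, and for $t>1$ the number $Q_t$ is the greatest coordinate used in the earlier runs. The whole sequence is $(p+1)$-admissible.

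Suppose $A=\{\max x_k:k\in D\}\in\Sch_p$, and let $t_0$ be the first run meeting $D$. That run contributes at most $\varepsilon/2$ to $\sum_{k\in D}c_k$. For $t>t_0$, the set $A$ is a union of at most $\min A\le Q_t$ members of $\Sch_{p-1}$, so run $t$ contributes at most $\varepsilon/(2s)$. The total is at most $\varepsilon$.
\end{proof}

\subsection{Conditionally convergent selections}

\begin{definition}
Let $I_1<I_2<\cdots$ be finite intervals. Let $\A_n$ be a set of vectors supported in $I_n$, with $0\in\A_n=-\A_n$. The sequence $(\A_n)$ is {\it full} if there is $\delta>0$ such that, for each $c\in(0,\delta]$ and all sufficiently large $n$, some $u\in\A_n$ satisfies $c/2\le\|u\|\le c$.
\end{definition}

Sums of disjointly supported vectors are taken coordinatewise in $\R^\N$.

\begin{theorem}\label{selection}
If $(\A_n)$ is full, there are $u_n\in\A_n$ and $\sigma_n\in\{-1,1\}$ such that
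$$\sum_nu_n\in L\qquad\mbox{and}\qquad\sum_n\sigma_nu_n\notin L.$$
\end{theorem}

Fix a full sequence $(\A_n)$ and its constant $\delta$. Let $\A$ be the set of finite sums $\sum_nu_n$ with $u_n\in\A_n$. We say that there are {\it far} vectors with a property if for every $N$ some nonzero $x\in\A$ with $x>N$ has it. Whenever we choose far vectors one after another, we place each beyond all the intervals $I_n$ met by the earlier ones. Then every signed sum of them is in $\A$.

We begin with a form of James' blocking argument \cite{james}. Inequality (\ref{ellone}) takes the place of normalization.

\begin{lemma}\label{average}
For all $q\ge0$ and $c>0$ there are far vectors $x$ with
$$|x|_q\le c\le16\|x\|.$$
\end{lemma}

\begin{proof}
Call $b>0$ {\it good} if there are far vectors $x$ with $|x|_q\le b$ and $\|x\|\ge b/4$. It suffices to find a good $b\le c$. For then we put $s=\lfloor c/b\rfloor\ge c/(2b)$ and add $s$ such vectors, chosen beyond $s$ and as far out as desired. Their sum $x$ has $|x|_q\le sb\le c$, and $\|x\|\ge sb/8\ge c/16$ by (\ref{ellone}).

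Suppose no $b\le c$ is good, and let $b_0=\min\{c/4,\delta\}$. We prove by induction on $r\ge0$:
\begin{quote}
$(*)_r$\quad for every $b\in(0,b_0]$ there are far vectors $x$ with $\|x\|\le b$ and $|x|_{r(q+1)}\ge2^{r-1}b$.
\end{quote}
Fullness gives $(*)_0$. Assume $(*)_r$, and let $b\le b_0$. Since $4b$ is not good, there is $N_0$ such that every $x\in\A$ with $x>N_0$ and $|x|_q\le4b$ has $\|x\|<b$.

Let $N\ge N_0$ and $\varepsilon=\min\{b_0,2b/M_q\}$. Apply Lemma \ref{game}, answering each weight $c_k$ with a vector given by $(*)_r$. We obtain a $(q+1)$-admissible, $(q,\varepsilon)$-thin sequence of total weight $2b$, with sum $x\in\A$ and $x>N$. By Lemma \ref{thin}, $|x|_q\le4b$, so $\|x\|<b$. By (\ref{super}),
$$|x|_{(r+1)(q+1)}\ge\sum_k2^{r-1}c_k=2^rb.$$
This proves $(*)_{r+1}$.

Now let $j$ be even and $r=\lfloor p_j/(q+1)\rfloor$. By $(*)_r$ and (\ref{even}), $2^{r-1}\le m_j$, that is, $r\le2^j+1$. This fails for large $j$, since $p_j/2^j\to\infty$.
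\end{proof}

\begin{lemma}\label{exact}
Let $j\ge2$ be even and $b>0$. There are far vectors $x$, each with a functional $f\in W_j$ supported in $\ran x$, such that
$$|x|_{p_{j-1}}\le b,\qquad|x|_{p_j-1,V_j}\le b/m_j,\qquad f(x)\ge b/64.$$
\end{lemma}

\begin{proof}
Use Lemma \ref{game} to build a $j$-sequence of total weight $c=bm_j/2$, as far out as desired. In round $k$, first choose $i_k$ greater than $j$ and the earlier indices, and so large that (R2) holds for the preceding term. Then answer $c_k$ with a vector $x_k$ from Lemma \ref{average} satisfying
$$|x_k|_{p_{i_k-1}}\le c_k\le16\|x_k\|.$$
Let $x=\sum_kx_k$. Since $m_j\ge16$, Lemma \ref{rapid} gives
$$|x|_{p_{j-1}}\le c/m_j+5c/m_j^2\le b,\qquad|x|_{p_j-1,V_j}\le2c/m_j^2=b/m_j.$$
Choose $f_k\in W$ supported in $\ran x_k$ with $f_k(x_k)\ge c_k/32$. By (S1), $(f_k)$ is $p_j$-admissible. So $f=m_j^{-1}\sum_kf_k$ is in $W_j$, and $f(x)\ge c/(32m_j)=b/64$.
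\end{proof}

\begin{lemma}\label{signs}
For positive reals $a_1,\dots,a_s$ there are signs $\tau_k\in\{-1,1\}$ such that $|\sum_{k\in D}\tau_ka_k|\le8\max_{k\in D}a_k$ for every nonempty interval $D$.
\end{lemma}

\begin{proof}
Treat each class $\{k:2^{t-1}<a_k\le2^t\}$, $t\in\mathbb Z$, separately. Going through the class in order, give each term the sign opposite to that of the current partial sum (either sign if the sum is $0$). The partial sums in the class then have modulus at most $2^t$, so the class contributes at most $2^{t+1}$ to the sum over $D$. If $t_0$ is the greatest class meeting $D$, the total is at most $2^{t_0+2}\le8\max_{k\in D}a_k$.
\end{proof}

\begin{lemma}\label{dependent}
Let $j$ be odd and $N\in\N$. There are $x_1<\dots<x_s$ in $\A$ with $x_1>N$, no two meeting the same $I_n$, and signs $\tau_k$, such that
$$\Big\|\sum_kx_k\Big\|\ge1\qquad\mbox{and}\qquad\Big\|\sum_k\tau_kx_k\Big\|\le\frac{448}{m_j}.$$
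\end{lemma}

\begin{proof}
Use Lemma \ref{game} to build a $j$-sequence $(x_k,c_k)$ of total weight $c=64m_j$ beyond $N$, together with functionals $f_k$. In round $k$, choose
$$i_k\in\Lambda((f_l,i_l)_{l<k})$$
greater than $j$ and the earlier indices, and so large that (R2) holds for the preceding term. Then take $x_k$ and $f_k\in W_{i_k}$ from Lemma \ref{exact}, applied to $i_k$ and $b=c_k$. In particular (R1) holds.

Put $a_k=f_k(x_k)$, so that $c_k/64\le a_k\le c_k$. By (S1) and (W2), $m_j^{-1}\sum_kf_k\in W_j$. Hence $\|\sum_kx_k\|\ge m_j^{-1}\sum_ka_k\ge1$.

Choose $(\tau_k)$ for $(a_k)$ by Lemma \ref{signs}. We claim that for every $g\in W_j$ and every nonempty interval $D$,
\begin{equation}\label{claim}
\Big|g\Big(\sum_{k\in D}\tau_kx_k\Big)\Big|\le\frac{2}{m_j^2}\sum_{k\in D}c_k+11\max_{k\in D}c_k.
\end{equation}
Write $g=\pm m_j^{-1}J\sum_rg_r$ as in (W2), with $g_r\in W_{i'_r}$. We sort the terms $(Jg_r)(x_k)$ by comparing $i'_r$ with $i_k$.

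{\sl Case 1: $i'_r<i_k$.} The $i'_r$ are distinct and greater than $j$. By (\ref{weight}) and (R1), for each $k$,
$$\sum_{r:\,i'_r<i_k}|(Jg_r)(x_k)|\le\sum_{i>j}\frac{c_k}{m_i}\le\frac{c_k}{m_j}.$$

{\sl Case 2: $i'_r>i_k$.} For each $k$, these $Jg_r$ form a $p_j$-admissible sequence in $V_{i_k}$, and $p_j\le p_{i_k}-1$. By the second inequality of Lemma \ref{exact},
$$\sum_{r:\,i'_r>i_k}|(Jg_r)(x_k)|\le\frac{c_k}{m_{i_k}}\le\frac{c_k}{m_j}.$$

{\sl Case 3: $i'_r=i_k$.} The sets $\Lambda(\cdot)$ are pairwise disjoint, so $r=k$ and $(g_l,i'_l)=(f_l,i_l)$ for all $l<k$. Suppose this case occurs, and let $k_0$ be the greatest such $k$. The relevant sum is
$$\sum_{k\in D,\ k\le k_0}\tau_k(Jg_k)(x_k).$$
The $k\in D$ with $k<k_0$ and $\ran x_k\subseteq J$ form an interval, and for them $(Jg_k)(x_k)=a_k$. They contribute at most $8\max_{k\in D}c_k$ in modulus. There are at most three other nonzero terms: the one with $k=k_0$, and two for which $\ran x_k$ is cut by $J$. Each has modulus at most $c_k$.

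Adding the three cases and dividing by $m_j$ proves (\ref{claim}). Let $y=\sum_k\tau_kx_k$. By Lemma \ref{thin} and (R3), $|y|_{p_j-1,W_j}\le3c/m_j^2$. Lemma \ref{rapid}(c) now gives
$$\|y\|\le|y|_{p_{j-1}}\le7c/m_j^2=448/m_j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Apply Lemma \ref{dependent} for $j=1,3,5,\dots$, each time beyond all the intervals $I_n$ met so far. Let $y_j$ and $y'_j$ be the signed and the unsigned sum obtained for $j$. Put $y=\sum_jy_j$ and $u_n=I_ny\in\A_n$. Since $\sum_j\|y_j\|<\infty$, we have $y\in L$. The vector $y'=\sum_jy'_j$ equals $\sum_n\sigma_nu_n$ for suitable signs $\sigma_n$. Since $\|y'_j\|\ge1$ for all $j$, we have $y'\notin L$.
\end{proof}

\section{Nonreducibility to $\R^\N/L$}

\begin{lemma}\label{obstruction}
If an equivalence relation $F$ has a chain system, then it is not Borel reducible both to $\R^\N/L$ and to an unconditional Cauchy equivalence relation.
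\end{lemma}

\begin{proof}
Let $\phi$ be a chain system for $F$, and write $\alpha\approx\beta$ for $(\phi(\alpha),\phi(\beta))\in F$. Suppose that $\theta'$ reduces $F$ to an unconditional $E_d$, and that $\theta$ reduces $F$ to $\R^\N/L$.

Apply Lemma \ref{additive} to $\theta'\circ\phi$. Freeze the coordinates outside $\{k_t:t\in\N\}$ at their values in $\mu$, and relabel the others. We obtain a chain system, still called $\phi$, for which $\alpha\approx\beta$ iff $(\psi(\alpha),\psi(\beta))\in E_d$. Exchanging $\alpha(n)$ with $\beta(n)$ exchanges the $n$-th blocks of $\psi(\alpha)$ and $\psi(\beta)$. As $E_d$ is unconditional,
\begin{equation}\label{swap}
\alpha\approx\beta\;\Longrightarrow\;\alpha'\approx\beta'\qquad\mbox{whenever }\forall n\;\{\alpha(n),\beta(n)\}=\{\alpha'(n),\beta'(n)\}.
\end{equation}
This property survives the freezing of further coordinates. So, applying Lemma \ref{additive} to $\theta\circ\phi$ and relabelling again, we may also assume that
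\begin{equation}\label{series}
\alpha\approx\beta\iff\sum_n\big(H_n(\alpha(n))-H_n(\beta(n))\big)\in L.
\end{equation}
Here $H_n$ maps $\{0,\dots,r_n\}$ to vectors supported in an interval $I_n$, and $I_1<I_2<\cdots$.

We claim that the sets $\A_n=\{H_n(a)-H_n(b):a,b\le r_n\}$ form a full sequence. Let
$$\eta_n=\max_{a<r_n}\|H_n(a+1)-H_n(a)\|,$$
and let the maximum be attained at $a=\alpha(n)$. By (C1) and (\ref{series}), applied to $\alpha+1$ and $\alpha$, we have $\eta_n\to0$.

Next, there is $\delta>0$ with $\|H_n(r_n)-H_n(0)\|\ge\delta$ for all large $n$. Otherwise these norms would be summable along an infinite set $T$. By (\ref{series}), the zero sequence would then be $\approx$-equivalent to the sequence equal to $r_n$ on $T$ and to $0$ elsewhere, contrary to (C2).

Given $c\in(0,\delta]$, take $n$ so large that this inequality holds and $\eta_n\le c/2$. For the least $a$ with $\|H_n(a)-H_n(0)\|\ge c/2$, this norm is at most $c$. The claim is proved.

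Take $u_n=H_n(\alpha(n))-H_n(\beta(n))$ and $\sigma_n$ from Theorem \ref{selection}. Obtain $\alpha',\beta'$ from $\alpha,\beta$ by exchanging the coordinates with $\sigma_n=-1$. By (\ref{series}), $\alpha\approx\beta$ and $\alpha'\not\approx\beta'$. This contradicts (\ref{swap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{orthogonal}]
Combine Lemmas \ref{chains} and \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The properties of $L$ and $\R^\N/L$ are in Lemma \ref{complete}.

(2)$\Rightarrow$(3). Since $\I$ is proper, $\N\setminus U$ is infinite, and $E_\I$ is eventual equality on this set.

(3)$\Rightarrow$(1). Since $c_{00}\subseteq L\subseteq c_0$, the inclusion $\{0,1\}^\N\subseteq\R^\N$ reduces $E_0$ to $\R^\N/L$.

(1)$\Rightarrow$(2). Let $\theta$ reduce $E_\I$ to $\R^\N/L$. Then $\I=\theta^{-1}(\theta(\emptyset)+L)$ is Borel, so $\I=\Exh(\varphi)$ by Theorem \ref{quoted}. Put
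$$U_k=\{i:\varphi(\{i\})<2^{-k}\},\qquad\delta_k=\lim_{l\to\infty}\varphi(U_k\setminus[1,l]).$$
Every member of $\I$ is contained in $U_k$ up to a finite set. So if some $U_k$ is in $\I$, then (2) holds with $U=U_k$. Assume instead that $\delta_k>0$ for all $k$. The sequence $(\delta_k)$ is nonincreasing, and we derive a contradiction in each of two cases.

{\sl Case 1: there is $\delta>0$ with $\delta_k>\delta$ for all $k$.} Choose finite sets $B_1<B_2<\cdots$ with $B_n\subseteq U_n$ and $\varphi(B_n)>\delta$. Put $r_n=|B_n|$, and let $\phi(\alpha)$ consist of the first $\alpha(n)$ elements of $B_n$, for all $n$. A subset of $\bigcup_nB_n$ with at most one point in each $B_n$ is in $\I$, while a set containing infinitely many $B_n$ is not. So $\phi$ is a chain system for $E_\I$. By Example \ref{examples}(a), $E_\I$ is itself an unconditional Cauchy equivalence relation. This contradicts Lemma \ref{obstruction}.

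{\sl Case 2: $\delta_k\to0$.} For $1\le k\le n$, choose finite sets $B_{n,k}\subseteq U_k$ with $\varphi(B_{n,k})>\min\{1,\delta_k/2\}$, such that $B_{n,k}<B_{n',k'}$ whenever $n<n'$. Put $B_{n,0}=\emptyset$. Apply Lemma \ref{additive} to the map $\alpha\mapsto\theta(\bigcup_nB_{n,\alpha(n)})$ on $\prod_n\{0,\dots,n\}$. Let $T$ be the set of free coordinates, and index the maps $H_n$ by $n\in T$. Put $u_{n,k}=H_n(k)-H_n(0)$. Comparing $\alpha$ with the sequence which is $0$ on $T$, we get
\begin{equation}\label{rows}
\bigcup_{n\in T}B_{n,\alpha(n)}\in\I\iff\sum_{n\in T}u_{n,\alpha(n)}\in L.
\end{equation}

For fixed $k\ge1$, no union of infinitely many $B_{n,k}$ is in $\I$. So, by (\ref{rows}), the norms $\|u_{n,k}\|$ are not summable along any infinite subset of $T$. That is, $\liminf_{n\in T}\|u_{n,k}\|>0$. By (\ref{ellone}), there are finite subsets $T_1<T_2<\cdots$ of $T$ with $\min T_k\ge k$ and
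$$\Big\|\sum_{n\in T_k}u_{n,k}\Big\|\ge1.$$
Let $\alpha$ equal $k$ on $T_k$ and $0$ on the rest of $T$. The right side of (\ref{rows}) fails. But the set $B=\bigcup_{n\in T}B_{n,\alpha(n)}$ is contained in each $U_k$ up to a finite set, so $\lim_l\varphi(B\setminus[1,l])\le\inf_k\delta_k=0$. Thus $B\in\I$, a contradiction.
\end{proof}

\section{Further remarks}

By Ding's theorem on boundedly complete bases \cite[Theorem 1.1]{ding}, $\R^\N/L\le_B\R^\N/\ell_\infty$. So the ideals already fail to be a basis for the turbulent relations below $\R^\N/\ell_\infty$. Our results concern lower bounds. For upper bounds, Wang \cite{wang} has recently shown that no Borel equivalence relation lies above all the $F_\sigma$ ones.

After normalization, Example \ref{translation} applies to every Schauder basis. Hence, by Theorem \ref{orthogonal}, no relation generated by a Schauder basis lies below both $\R^\N/L$ and a relation generated by an unconditional basis. The last question of \cite{ding} asks whether such a common lower bound can exist for some hereditarily indecomposable space. We have treated only the space $L$, and that question remains open. The proof of Lemma \ref{average} depends on the asymptotic $\ell_1$ estimate (\ref{ellone}), which the Gowers--Maurey space does not have.

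\begin{question}
Does Theorem \ref{selection} hold for the Gowers--Maurey space? Does it hold for every space with a basis and no unconditional basic sequence?
\end{question}

Our example is induced by an abelian group, so one larger candidate for a basis is not affected by it.

\begin{question}
Do the turbulent actions of abelian Polish groups form a basis for turbulence?
\end{question}

\end{document}
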